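\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\fg}{\mathfrak{g}}
\nc{\fl}{\mathfrak{l}}
\nc{\la}{\lambda}
\nc{\ep}{\epsilon}
\nc{\bla}{{\boldsymbol{\lambda}}}
\nc{\bmu}{{\boldsymbol{\mu}}}
\nc{\bnu}{{\boldsymbol{\nu}}}
\nc{\Bi}{\mathbf{i}}
\nc{\Bj}{\mathbf{j}}
\nc{\Bk}{\mathbf{k}}
\nc{\Bw}{\mathbf{w}}
\nc{\BS}{\mathbf{S}}
\nc{\St}{\mathbb{S}}
\nc{\BB}{\mathbb{B}}
\nc{\bra}{\mathfrak{B}}
\nc{\fI}{\mathfrak{I}}
\nc{\cK}{\mathcal{K}}
\nc{\cD}{\mathcal{D}}
\nc{\bD}{\bar{\Delta}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}}
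\nc{\Ext}{\operatorname{Ext}}
\nc{\RHom}{\operatorname{RHom}}
\nc{\wt}{\operatorname{wt}}
\nc{\hgt}{\operatorname{ht}}
\nc{\Lot}{\overset{L}{\otimes}}

\begin{document}

\begin{center}
{\large\bf Branching rules for knot homologies:\\ Levi subalgebras, unfolding and finiteness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We prove a branching rule for Webster's link homology. For simply-laced $\fg$, arbitrary labels and any Levi subalgebra $\fl$, we construct a deformation over $\C[u]$ which is itself a link invariant. Its localization is a sum of $\fl$-homologies, one for each choice of an extremal $\fl$-summand in each label. This carries the Lee--Gornik--Rose--Wedrich theory to types $D$ and $E$, and to all non-minuscule labels. A second deformation gives spectral sequences from types $B$, $C$, $F$ and $G$ to their simply-laced unfoldings. Together they prove Webster's conjecture that, for every simple Lie algebra, the homology of a link is finite dimensional only if all of its labels are minuscule.
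\end{quote}
}
\bigskip

Many of the applications of knot homology come from deforming it. Lee's deformation \cite{Lee} collapses the Khovanov homology of any knot to two generators, and Rasmussen's slice genus bound \cite{Ras} is read off from that collapse. Behind this lies a branching rule: deforming the theory for $\fg$ in the direction of a semisimple element should produce the theory for its centralizer. Gukov and Walcher \cite{GW} predicted such differentials for many Lie algebras, using Landau--Ginzburg potentials.

The established cases include:
\begin{itemize}
\item {\bf Khovanov homology}, where $\mathfrak{sl}_2$ branches to its Cartan subalgebra \cite{Lee};
\item {\bf Khovanov--Rozansky homology}, where $\mathfrak{sl}_N$ does the same \cite{Gor};
\item {\bf colored $\mathfrak{sl}_N$ homology} for exterior powers, deformed by Wu \cite{Wu} and decomposed over an arbitrary Levi subalgebra by Rose and Wedrich \cite{RW}.
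\end{itemize}
All of these are in type $A$ with minuscule labels, and all are obtained by perturbing a potential or a Frobenius algebra.

Webster \cite{Web10,Web17} defined a link homology for every simple Lie algebra $\fg$ and all labels. His construction has no evident potential to perturb, and we know of no branching rule for it outside type $A$. We supply one here.

Let $L$ be a framed oriented link whose components are labeled by dominant weights $\la=(\la_1,\dots,\la_c)$. We write $\cK_\fg(L,\la)$ for the graded dual of Webster's homology. It has a homological degree $h$ and an internal degree $q$; their sum $t$ corresponds to the homological degree of Khovanov homology. The symbol $\{a,b\}$ raises $(h,q)$ by $(a,b)$.

\begin{ithm}\label{A}
Let $\fg$ be simply-laced, let $\xi$ be a dominant coweight, and let $\fl$ be its centralizer. There is an invariant $\cK_\xi(L,\la)$ of labeled framed links, a bigraded $\C[u]$-module with $u$ of bidegree $(2,-2)$, with the following properties.
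\begin{enumerate}[(i)]
\item There is a long exact sequence
\[\cdots\to\cK_\xi(L,\la)\xrightarrow{\ u\ }\cK_\xi(L,\la)\to\cK_\fg(L,\la)\to\cdots.\]
\item For certain integers $d_\nu$,
\[\cK_\xi(L,\la)[u^{-1}]\cong\bigoplus_{\nu}\cK_\fl(L,\nu)\{d_\nu,-d_\nu\}\otimes\C[u^{\pm1}].\]
The sum is over all $\nu=(\nu_1,\dots,\nu_c)$ such that $\nu_a$ is an $\fl$-dominant element of the Weyl group orbit $W\la_a$.
\end{enumerate}
In particular, there is a $t$-graded spectral sequence from $\cK_\fg(L,\la)$ to $\bigoplus_\nu\cK_\fl(L,\nu)$.
\end{ithm}

This is not the branching rule of the representations themselves. A summand of $V_{\la_a}|_\fl$ survives only if it contains an extremal weight vector. For a minuscule label that is every summand, but for any other label some summands are lost.

The remaining Lie algebras branch upward instead. If $\fg$ has type $B_n$, $C_n$, $F_4$ or $G_2$, it is the fixed subalgebra of a diagram automorphism of its {\bf unfolding} $\hat\fg$, of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$ respectively.

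\begin{ithm}\label{B}
Let $\hat\la_a$ be any dominant weight of $\hat\fg$ restricting to $\la_a$. There is an $h$-graded spectral sequence from $\cK_\fg(L,\la)$ to $\cK_{\hat\fg}(L,\hat\la)$.
\end{ithm}

Both spectral sequences can change the Euler characteristic at $q=1$, which is impossible if they start from a finite dimensional space. This settles \cite[Conjecture 3.5]{Web10}.

\begin{ithm}\label{C}
For every simple Lie algebra $\fg$ and every link $L$, the homology $\cK_\fg(L,\la)$ is finite dimensional if and only if every $\la_a$ is minuscule.
\end{ithm}

The ``if'' direction is \cite[Proposition 3.3]{Web10}. Evidence for the converse came from computations of colored unknots in type $A$ \cite{Web10,CK,FSS,Cau}.

The role of the potential is played by a sum of dots, a central element $p$ of Webster's algebra which commutes with all the tangle functors. We kill $p$ in the derived sense and invert the resulting degree two operator $u$. The main difficulty is to show that the non-extremal summands then vanish. Our argument compares two computations of the effect of a Reidemeister I move, whose degrees differ by $|\la|^2-|\mu|^2$ at the weight $\mu$.

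Some of the ingredients have appeared before. Deformations of the red strands were studied by Khovanov, Lauda, Sussan and Yonezawa \cite{KS,KLSY}, and the comparison with an unfolded graph in Section \ref{sec:red} is Webster's unfurling \cite{Web16}. The survival of extremal summands is reminiscent of Bezrukavnikov and Losev's count of the finite dimensional representations of quantized quiver varieties \cite{BL}. Their use of a long wall-crossing functor suggested our vanishing argument.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:def} introduces the two deformations, and splits the localized category into blocks.
\item Section \ref{sec:cups} studies the cup modules and uses them to prove the vanishing theorem.
\item Section \ref{sec:levi} identifies what survives with the categories for $\fl$, compatibly with crossings and cups.
\item Section \ref{sec:knots} deduces Theorems \ref{A}, \ref{B} and \ref{C}.
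\item Section \ref{sec:comp} gives examples and compares them with known theories.
\end{itemize}

\subsection*{Notation}

We work over $\C$. Let $I$ index the simple roots $\alpha_i$, let $Q^+$ be their non-negative integer span, and let $c_{ij}=\alpha_i^\vee(\alpha_j)$. The invariant form is normalized so that $\langle\alpha_i,\alpha_i\rangle=2d_i$ with $\min d_i=1$. We put $\la^i=\alpha_i^\vee(\la)$ and $\la^*=-w_0\la$. A weight $\mu$ of $V_\la$ is {\bf extremal} if $\mu\in W\la$; otherwise $|\mu|<|\la|$.

Modules are graded right modules, $\star$ is the duality, and $\Hom$ and $\Ext$ are summed over all degrees.

For $\bla=(\la_1,\dots,\la_\ell)$, Webster's algebra $T=T^\bla$ is spanned by diagrams of $\ell$ non-crossing red strands labeled by the $\la_r$, and black strands labeled by $I$ which carry dots $y$. The black strands obey the KLR relations for $Q_{ij}(x,y)=\pm(x^{-c_{ij}}-y^{-c_{ji}})$ when $i,j$ are adjacent, with signs given by an orientation of the Dynkin diagram. (Other choices differ by rescaling.) A double crossing of an $i$-strand with the $r$th red strand equals $y^{\la_r^i}$. A diagram with a black strand at the far left is zero.

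A {\bf word} $\Bw=(\Bi_1|\cdots|\Bi_\ell)$ lists the black labels following each red strand. It has an idempotent $e(\Bw)$, a projective module $P_\Bw$, and a {\bf weight sequence} $\bmu$, where $\mu_r$ is $\la_r$ minus the roots in $\Bi_r$. We write $\bmu\geq\bmu'$ if their totals agree and $\sum_{s\geq r}(\mu_s-\mu'_s)\in Q^+$ for all $r$. Thus moving black strands to the left increases $\bmu$.

For $\ell=1$ we get the cyclotomic KLR algebra $R^\la$. Its block at an extremal weight $\mu$ is a matrix algebra, whose self-dual simple module we call $P_\mu$.

We use the following known results. The first three hold for any reductive Lie algebra. For a Levi subalgebra, the degree of a red crossing is computed with the form of $\fg$.

\smallskip
\noindent{\bf (W1) Standard modules} \cite[\S\S4--5]{Web17}. The functor $F_i$, which adds a black strand at the right, and the restriction $E_i$ define a categorical action. In the simply-laced case $\bar F_i=F_i\{0,1-\mu^i\}$ commutes with $\star$ on modules of weight $\mu$.

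Cutting $\bla$ into consecutive pieces gives an exact and associative standardization functor $\St$. The module $P_\Bw$ is built by applying the functors $F_i$ and $\St(-\boxtimes P_{\la_r})$ in turn. We have
\begin{equation}\label{eq:orth}
\RHom\big(\St(M\boxtimes N),\St(M'\boxtimes N')^\star\big)\cong\RHom(M,M'^\star)\otimes\RHom(N,N'^\star),
\end{equation}
and a natural exact sequence
\begin{equation}\label{eq:ses}
0\to\St(F_iM\boxtimes N)\{0,\langle\alpha_i,\wt N\rangle\}\xrightarrow{\ \iota\ }F_i\,\St(M\boxtimes N)\to\St(M\boxtimes F_iN)\to0.
\end{equation}
The map $\iota$ moves the new strand across $N$. It commutes with the KLR action on products of the $F_i$. Indeed, each correction term carries a black strand of $N$ to the left of the red strands of $N$, and so vanishes in a standardization.

For a tuple $\BS$ of simple $R^{\la_r}$-modules, the proper standard module $\bD(\BS)=\St(S_1\boxtimes\cdots\boxtimes S_\ell)$ has a simple head $D(\BS)$. Every simple module arises in this way, and the other composition factors of $\bD(\BS)$ have smaller weight sequences. A standardization $\Delta$ of projectives is called {\bf standard}. It has finite projective dimension, and $\Ext(\Delta,N)=0$ unless $N$ has a composition factor whose weight sequence is at least that of $\Delta$.

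At $q=1$ the complexified Grothendieck group is $V_{\la_1}\otimes\cdots\otimes V_{\la_\ell}$. There $\St$ is the tensor product and the Euler form is the product of the Shapovalov forms.

\smallskip
\noindent{\bf (W2) Braiding} \cite[\S1.1]{Web10}. Diagrams with one crossing of the red strands $r$ and $r+1$, given degree $-\langle\la_r,\la_{r+1}\rangle$, form a bimodule $\bra_r$. It has a standard filtration on each side. The functor $\BB_r=-\Lot\bra_r$ is an equivalence of bounded derived categories. It commutes with the $F_i$ and their KLR action, and it sends standardizations to modules.

It categorifies the braiding, which at $q=1$ is the flip $s_r$. In particular, $\BB_r\bD(\BS)$ and $\bD(s_r\BS)$ have the same composition factors up to shifts. In the former, $D(s_r\BS)$ appears with shift $\{0,-\langle\mu_r,\mu_{r+1}\rangle\}$.

\smallskip
\noindent{\bf (W3) Cups and links} \cite[\S\S2--3]{Web10}. The head $C_\la$ of the projective $\St(P_{w_0\la}\boxtimes P_{\la^*})$, which Webster calls $L_\la$, is self-dual and killed by all $E_i$. Its underlying space is $P_{w_0\la}$. In the simply-laced case,
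\begin{equation}\label{eq:R1}
\BB_1C_{\la^*}\cong C_\la\{-n_\la,\ n_\la+|\la|^2\},\qquad n_\la=\hgt(\la-w_0\la).
\end{equation}
Cups act by exact functors $\mathbb K_r$, given by bimodules, and caps by their left adjoints. After a normalizing shift for each cup, isotopic framed tangles give isomorphic functors.

Call $\bla$ {\bf paired} if $\ell=2m$ and $\la_{2r}=\la_{2r-1}^*$ for all $r$. In this case $m$ adjacent cups give the module
\[M^\bla=\St(C_{\la_1}\boxtimes C_{\la_3}\boxtimes\cdots\boxtimes C_{\la_{2m-1}}).\]
If $L$ is the plat closure of a braid $\beta$, then up to the normalizing shift
\begin{equation}\label{eq:plat}
\cK_\fg(L,\la)=\Ext_T(\BB_\beta M^\bla,M^{\beta\bla}).
\end{equation}
This shift changes $h$ by $n_\la$ for each cup, and in the simply-laced case it preserves $t$. The Euler characteristic is the quantum invariant, whose value at $q=1$ is $\pm\prod_a\dim V_{\la_a}$.

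\smallskip
\noindent{\bf (W4) Positivity} \cite{VV}. In the simply-laced case, $R^\la$ is graded Morita equivalent to a non-negatively graded algebra whose degree zero part is semisimple. Hence the $\Ext$ between two self-dual simple $R^\la$-modules lies in degrees $t\leq0$.

\smallskip
\noindent{\bf (W5) Highest weight objects} \cite[\S5.2]{Rou}. In a categorical action, let $M,M'$ be objects of the same weight, killed by all $E_i$, with only scalar endomorphisms. Then $\Hom(F_\Bi M,F_{\Bi'}M')$ is spanned by KLR diagrams composed with the maps $F_\Bi(\phi)$, for $\phi\in\Hom(M,M')$.

\section{Deformations}\label{sec:def}

\subsection{Deforming the red strands}\label{sec:red}

In this subsection $\fg$ has any type. Let $\hat I\subset I\times\C^\times$ be a nonempty finite set with this property: if $(i,c)\in\hat I$, $j$ is adjacent to $i$, and $Q_{ij}(c,c')=0$, then $(j,c')\in\hat I$. Join such pairs by an edge. Each component of $\hat I$ is a copy of $I$ if $\fg$ is simply-laced, and is the diagram of the unfolding otherwise.

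Let $\hat\fg$ be the semisimple Lie algebra of $\hat I$. It contains $\fg$, via $e_i\mapsto\sum_ce_{(i,c)}$ and $f_i\mapsto\sum_cf_{(i,c)}$. Fix dominant weights $\hat\la_r$ restricting to $\la_r$, and let $\hat T$ and $\hat\bra$ be the corresponding algebra and braiding bimodule.

\begin{defn}
Let $z$ have degree $2$. Define $T_z$ and $\bra_z$ over $\C[z]$ in the same way as $T$ and $\bra_r$, but with $y^{\la_r^i}$ replaced by
\[\prod_{c}\,(y-cz^{d_i})^{\hat\la_r^{(i,c)}}.\]
The correction term for passing a black crossing through a red strand becomes the divided difference of this polynomial.
\end{defn}

\begin{lemma}\label{lem:unfurl}
Both $T_z$ and $\bra_z$ are free over $\C[z]$. Over $\C(z)$ they become isomorphic to $\hat T$ and $\hat\bra$, and $e(\Bw)$ becomes the sum of the idempotents of all lifts of $\Bw$.
\end{lemma}

\begin{proof}
Both are finitely generated over $\C[z]$, by the graded Nakayama lemma.

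Before strands at the far left are set to zero, the algebra and bimodule act faithfully on a sum of polynomial rings. The proof of \cite[Proposition 1.2]{Web10} applies without change. Dots act by multiplication. A black crossing acts by a Demazure operator if its labels agree, and otherwise by the transposition $s$, multiplied by $Q_{ij}$ in one of the two directions. A red/black crossing acts by $1$ or by the polynomial above, and a red crossing acts by $1$.

Extend scalars to the algebraic closure of $\C(z)$, split each $e(\Bw)$ by the eigenvalues of the dots, and complete at these eigenvalues. Say that an $i$-strand with eigenvalue $cz^{d_i}$ has type $(i,c)$. A strand with no type in $\hat I$ crosses the red strands, and the strands with types in $\hat I$, invertibly. So the leftmost such strand can be pulled to the far left, and these summands vanish in $T_z$.

Let $\delta=\max d_i$. On a strand of type $(i,c)\in\hat I$, use the local coordinate $Y=y^{\delta/d_i}-c^{\delta/d_i}z^\delta$. Then:
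\begin{itemize}
\item $Q_{ij}$ is a unit times $Y-Y'$ for adjacent types, and is a unit otherwise;
\item the red polynomial is a unit times $Y^{\hat\la_r^{(i,c)}}$;
\item for equal types, the Demazure operators in $y$ and in $Y$ differ by a unit;
\item for equal labels and different types, $y-y'$ is invertible, so the Demazure operator may be replaced by $s$ as a generator.
\end{itemize}
We thus obtain the generating operators of $\hat T$ and $\hat\bra$, and all of this is defined over $\C(z)$. This identifies the generic fibers.

For freeness it remains to compare dimensions. The inclusion $\bigotimes V_{\la_r}\subset\bigotimes V_{\hat\la_r}$ preserves Shapovalov forms and commutes with flips. It sends $[P_\Bw]$ to the sum of the classes of its lifts. By (W1) and (W2), the generic and special fibers have the same dimension.
\end{proof}

\subsection{The equivariant category}

From here until Section \ref{sec:unfold}, $\fg$ is simply-laced. Let $J=\{j\in I:\xi(\alpha_j)=0\}$ be the set of nodes of $\fl$. Let $p\in T$ be the sum of the dots on all black strands, where a dot on an $i$-strand has coefficient $\xi(\alpha_i)$.

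The element $p$ is central of degree $2$, so it kills every module with only scalar endomorphisms. Call a bimodule {\bf $p$-linear} if the left and right actions of $p$ agree. The braiding bimodules are $p$-linear. So are the cup bimodules, because $p$ kills $C_\la$.

For a finite dimensional graded algebra $A$ with such an element, let $A[\ep]$ be the Koszul dg algebra. Here $\ep$ has bidegree $(-1,2)$ and $d\ep=p$. We collect its formal properties.

\smallskip
\noindent{\bf (K1)} The category $D^b(A[\ep])$ has a $t$-structure whose heart is the category of $A/pA$-modules. So it is generated by the simple $A$-modules, and an object with cohomology in a single degree is determined by that cohomology.

\smallskip
\noindent{\bf (K2)} The multiplication map gives a natural triangle
\[M\{-1,2\}\to M\otimes_AA[\ep]\to M\xrightarrow{\ u\ }M\{-2,2\}.\]
Thus $\Ext_{A[\ep]}(M,N)$ is a $\C[u]$-module, where $u$ can be computed on either argument. There is a long exact sequence
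\[\cdots\to\Ext_{A[\ep]}(M,N)\xrightarrow{\ u\ }\Ext_{A[\ep]}(M,N)\to\Ext_A(M,N)\to\cdots.\]
By induction on $h$, the bound in (W4) therefore also holds over $R^\la[\ep]$.

\smallskip
\noindent{\bf (K3)} A $p$-linear bimodule $B$ gives a dg bimodule $B[\ep]$. Derived tensor product and $\RHom$ with $B[\ep]$ are adjoint and commute with $u$. On underlying complexes they are the corresponding functors for $B$. In particular, the functors $\BB_r$ lift to equivalences.

\smallskip
We write $\Ext_{loc}$ for $\Ext_{A[\ep]}[u^{-1}]$. An object of $D^b(A[\ep])$ is {\bf torsion} if $u$ acts nilpotently on it. The quotient by the torsion objects is the {\bf localized category}, and its morphisms are given by $\Ext_{loc}$. For $A=T$ we call it $\cD$.

\begin{lemma}\label{lem:trunc}
Let $N\in D^b(A[\ep])$. Let $X$ be a bounded above dg module whose cohomology groups are finite dimensional. If $\Ext_{loc}(D,N)=0$ for every composition factor $D$ of the cohomology of $X$, then $\Ext_{loc}(X,N)=0$.
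\end{lemma}

\begin{proof}
Any morphism from $X$ to a shift of $N$ factors through a bounded truncation of $X$. It is therefore killed by a power of $u$.
\end{proof}

We will often use the following {\bf triangularity}. Let $\Sigma$ be a set of tuples such that all composition factors of $\bD(\BS)$, for $\BS\in\Sigma$, are again indexed by $\Sigma$. Then the $D(\BS)$ and the $\bD(\BS)$, for $\BS\in\Sigma$, generate the same triangulated subcategory. This remains true if $\bD(\BS)$ is replaced by any $T/pT$-module with the same composition factors up to shifts.

\subsection{Blocks}

The {\bf level} of a weight sequence $\bmu$ is the sequence $\Bk$ given by $k_r=\xi(\la_r-\mu_r)$. We order levels with the same sum by comparing the partial sums $k_1+\dots+k_r$. This is compatible with the order on weight sequences. A module has level $\leq\Bk$ if all its composition factors do.

Let $\cD_\Bk\subset\cD$ be generated by the proper standard modules of level $\Bk$.

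\begin{prop}\label{prop:blocks}
We have $\cD=\bigoplus_\Bk\cD_\Bk$. The modules $\bD(\BS)^\star$ of level $\Bk$ lie in $\cD_\Bk$ and generate it. Furthermore, $\BB_r\cD_\Bk=\cD_{s_r\Bk}$.
\end{prop}

\begin{proof}
Choose $c_1,\dots,c_\ell\in\C$ linearly independent over $\mathbb Q$. Apply Lemma \ref{lem:unfurl} with $\hat I=I\times\{c_1,\dots,c_\ell\}$, taking $\hat\la_r$ to be $\la_r$ on the $r$th copy of $I$. Different copies do not interact, so $\hat T$ is Morita equivalent to $\bigotimes_rR^{\la_r}$.

A tuple $\BS$ of level $\Bk$ thus gives a simple module over the generic fiber. On it $p$ acts by $cz$, where $c=\sum c_rk_r$. By \eqref{eq:orth} and \eqref{eq:ses}, its image under each $e(\Bw)$ has the same dimension as that of $\bD(\BS)$. Let $\bD_z$ be the $T_z$-lattice generated by $(S_1\boxtimes\cdots\boxtimes S_\ell)\otimes\C[z]$. Its reduction at $z=0$ is a quotient of $\bD(\BS)$, and so is equal to it.

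Now consider the Koszul algebra $T_z[\ep,\zeta]$, with $d\ep=p$ and $d\zeta=z$. Since $T_z$ is free over $\C[z]$, this is quasi-isomorphic to $T[\ep]$. As in (K2), each linear form $\phi$ on $\C\ep\oplus\C\zeta$ gives a natural operator $u_\phi$. These are the usual cohomology operators \cite{AB}. They depend linearly on $\phi$, and $u_{\ep^*}=u$. Moreover, $u_\phi$ vanishes on modules induced from the subalgebra generated by $T_z$ and $\ker\phi$.

The lattice $\bD_z$ is a module over $T_z[\ep-c\zeta]$, and the induced module is $\bD(\BS)$. Hence $u_{\zeta^*}+cu$ vanishes on $\bD(\BS)$. Different levels give different values of $c$. So $u$ kills the $\Ext$ between proper standard modules of different levels. These modules generate $\cD$, which proves the decomposition.

By \eqref{eq:orth}, $\bD(\BS)^\star$ is orthogonal to every block other than that of its own level. Together these modules generate $\cD$, so the second claim follows.

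Finally, let $\Gamma$ be a lower set of levels. By (W2) and triangularity, $\BB_r$ maps $\bigoplus_{s_r\Bk\in\Gamma}\cD_\Bk$ onto $\bigoplus_{\Bk\in\Gamma}\cD_\Bk$. An equivalence preserves orthogonal complements, so it matches the individual blocks.
\end{proof}

\section{Cups and extremal weights}\label{sec:cups}

\subsection{The cup as a duality}

We first show that pairing with $C_\la$ recovers $\Ext$ groups on a single red strand.

\begin{lemma}\label{lem:dual}
Let $\mu$ be a weight of $V_\la$, and let $d=\hgt(\mu-w_0\la)$. There is a bijection $N\mapsto N^\vee$ from self-dual simple $R^{\la^*}$-modules of weight $-\mu$ to self-dual simple $R^\la$-modules of weight $\mu$, such that
\[\Ext_{T[\ep]}\big(\St(S\boxtimes N),C_\la\big)\cong\Ext_{R^\la[\ep]}(S,N^\vee)\{d,-d\}\]
for every simple $S$ of weight $\mu$. The same holds without $\ep$.
\end{lemma}

\begin{proof}
Put $(M,N)=\RHom_T(\St(M\boxtimes N),C_\la)$. Since $E_iC_\la=0$, the middle term of \eqref{eq:ses} has no $\Ext$ to $C_\la$. This gives a natural isomorphism
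\[(M,F_iN)\cong(\bar F_iM,N)\{1,-1\}.\]
Iterating it, we find for $M$ of weight $\mu$ that
\begin{equation}\label{eq:pair}
(M,P_{j_1\cdots j_d})\cong\Hom(\bar F_{j_1}\cdots\bar F_{j_d}M,P_{w_0\la})\{d,-d\}.
\end{equation}

Let $R$ and $R'$ be the weight $\mu$ block of $R^\la$ and the weight $-\mu$ block of $R^{\la^*}$. By \eqref{eq:pair}, $\Omega=(R,R')\{-d,d\}$ is a module over $R\otimes R'$ concentrated in homological degree $0$. We then have
\[(M,N)=\RHom(M\boxtimes N,\Omega)\{d,-d\}.\]

As an $R$-module, $\Omega e(\Bj)$ is a shift of $E_{j_d}\cdots E_{j_1}P_{w_0\la}$. These modules are injective. Together they cogenerate, since a module killed by every $F_i$ has lowest weight. The space $(P_\la,P_{w_0\la^*})$ is one dimensional \cite[Corollary 2.6]{Web10}. So moving the $F_i$ in the other direction shows in the same way that $\Omega$ is an injective cogenerator over $R'$. In particular, it is faithful over $R'$.

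Comparing the Shapovalov forms of $V_\la$ and its dual gives $\dim\End_R(\Omega)=\dim R'$. Hence $R'=\End_R(\Omega)$, and $\Hom_R(-,\Omega)$ and $\Hom_{R'}(-,\Omega)$ are inverse dualities. By \eqref{eq:pair}, they match the simple modules with bar-invariant characters. Put $N^\vee=\Hom_{R'}(N,\Omega)$.

The functor $\St(-\boxtimes N)$ is given by a $p$-linear bimodule, because $p$ kills $N$. Its right adjoint sends $C_\la$ to $N^\vee\{d,-d\}$. The lemma follows from (K1) and (K3).
\end{proof}

\subsection{Recognizing a row of cups}

The next lemma holds for any reductive Lie algebra, simply-laced or not. Call a weight sequence $(\mu_1,\dots,\mu_{2m})$ {\bf capped} if
\[\mu_{2r-1}+\mu_{2r}+\dots+\mu_{2m}\in-Q^+\quad\text{for all }r.\]
The capped sequences form a lower set.

\begin{lemma}\label{lem:line}
If $\bla$ is paired, then $M^\bla$ is simple and self-dual. Up to shift, it is the only simple module which has a capped weight sequence and is killed by all $E_i$. If $\bla$ is not paired, there is no such simple module.
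\end{lemma}

\begin{proof}
The class of such a simple module at $q=1$ is a highest weight vector $v$ supported on capped sequences. Write the product of the last two tensor factors as $U_0\oplus U_1$. Here $U_0$ is the space of invariants, which is a line if the two factors are dual and zero otherwise.

The component of $v$ along $U_1$ is again a highest weight vector. Suppose it is nonzero, and take its part whose weight in $U_1$ is maximal. That part involves only highest weight vectors of $U_1$, so this weight is dominant and nonzero. But no such weight lies in $-Q^+$.

Thus $v$ lies along $U_0$. By induction, $v$ is a multiple of a product of $m$ invariants. The classes of simple modules are linearly independent, so there is at most one such simple, and none unless $\bla$ is paired.

If $\bla$ is paired, every composition factor of $M^\bla$ is of this kind. As $M^\bla$ is a quotient of a proper standard module with self-dual head, it must equal that head.
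\end{proof}

\subsection{The vanishing theorem}

\begin{defn}
An $R^\la$-module $M$ is {\bf inner} if $Me(\Bi\Bj)=0$ whenever $\Bi$ is a word of extremal weight and $\Bj$ is a word in $J$.
\end{defn}

Equivalently, $\Hom(F_\Bj P_\nu,M)=0$ for all $\fl$-dominant $\nu\in W\la$ and all words $\Bj$ in $J$. The weight of a nonzero inner module is never extremal.

\begin{thm}\label{thm:vanish}
Every inner simple $R^\la$-module is torsion.
\end{thm}

\begin{proof}
Let $S$ be inner, simple and self-dual, of weight $\mu$. We use induction on its number of black strands. Choose $N$ with $N^\vee=S$, and let $\Bk$ be the level of $(S,N)$. Put $X=\BB_1\bD(N,S)$.

We claim that in $\cD$ there is an isomorphism
\begin{equation}\label{eq:flip}
X\cong\bD(S,N)\{0,|\mu|^2\}.
\end{equation}
Let $\Sigma$ be the set of pairs $(S_1,S_2)$ of total weight zero such that either
\begin{itemize}
\item their level is less than $\Bk$, or
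\item their level is $\Bk$, and $S_1$ is inner with fewer black strands than $S$.
\end{itemize}

Suppose that $D(S_1',S_2')$ is a composition factor of $\bD(S_1,S_2)$ other than its head. Then $S_1'$ has fewer black strands than $S_1$. By \eqref{eq:orth} and \eqref{eq:ses}, $S_1'e(\Bi)\neq0$ implies $S_1e(\Bi\Bi')\neq0$ for some word $\Bi'$. If the two pairs have the same level, then $\Bi'$ is a word in $J$. In that case $S_1'$ is inner whenever $S_1$ is.

It follows that triangularity applies to $\Sigma$, and that all composition factors of $\bD(S,N)$ other than its head are indexed by $\Sigma$.

For $(S_1,S_2)\in\Sigma$, the module $\bD(S_1,S_2)$ has zero component in $\cD_\Bk$. Indeed, either it lies in another block, or it is torsion because $S_1$ is torsion by induction. By triangularity, $D(S_1,S_2)$ also has zero component in $\cD_\Bk$.

By (W2), the two sides of \eqref{eq:flip} therefore both have the same component in $\cD_\Bk$ as $D(S,N)\{0,|\mu|^2\}$. Both sides lie in $\cD_\Bk$ by Proposition \ref{prop:blocks}. This proves the claim.

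Now we compute $E=\Ext_{loc}(\bD(N,S),C_{\la^*})$ in two ways. By Lemma \ref{lem:dual} for $\la^*$, together with (W4) and (K2), $E$ lies in degrees $t\leq0$. On the other hand, apply $\BB_1$ to both arguments. Then \eqref{eq:R1}, \eqref{eq:flip} and Lemma \ref{lem:dual} give
\[E\cong\Ext_{loc}(S,S)\{d-n_\la,\ n_\la-d+|\la|^2-|\mu|^2\}.\]
Here the identity of $S$ sits in degree $t=|\la|^2-|\mu|^2$, which is positive since $\mu$ is not extremal. So the identity of $S$ vanishes after localization.
\end{proof}

\section{Restriction to a Levi subalgebra}\label{sec:levi}

\subsection{The restriction bimodule}

Let $\bnu=(\nu_1,\dots,\nu_\ell)$ be a sequence of $\fl$-dominant weights with $\nu_r\in W\la_r$, and let $\Bk$ be its level. We use primes for the objects attached to $\fl$ and $\bnu$, such as $T'$, $\bra'_r$ and $P'_\Bw$. On $T'$ we have $p=0$.

Let $\fI_\nu=\St(-\boxtimes P_\nu)$. For a word $\Bw=(\Bj_1|\cdots|\Bj_\ell)$ in $J$, define the $T$-module
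\[Y_\bnu(\Bw)=F_{\Bj_\ell}\fI_{\nu_\ell}\cdots F_{\Bj_1}\fI_{\nu_1}\C,\qquad\text{and put}\quad Y_\bnu=\bigoplus_\Bw Y_\bnu(\Bw).\]

By \eqref{eq:ses}, $Y_\bnu(\Bw)$ is filtered by standard modules $\St(F_{\Bj'_1}P_{\nu_1}\boxtimes\cdots\boxtimes F_{\Bj'_\ell}P_{\nu_\ell})$. There is one for each way of moving letters of $\Bw$ into earlier blocks, and the one in which nothing moves is a quotient. All of them have level $\Bk$.

The class of $Y_\bnu(\Bw)$ is the image of $[P'_\Bw]$ under the isometric embedding $\bigotimes V'_{\nu_r}\subset\bigotimes V_{\la_r}$. For different $\bnu$, the images of these embeddings are orthogonal.

\begin{lemma}\label{lem:proj}
If $N$ is a module of level $\leq\Bk$, then $\Ext^{>0}(Y_\bnu,N)=0$.
\end{lemma}

\begin{proof}
We show that a sum of shifts of $Y_\bnu(\Bw)$ is the quotient of a projective by a submodule filtered by standard modules of levels $\not\leq\Bk$. This suffices, by (W1).

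The property is preserved by $F_j$ for $j\in J$, which does not change levels. To treat $\fI_\nu$, choose a word $\Bi$ of weight $\nu$ with $P_\Bi\neq0$. Then $P_\Bi$ is a sum of shifts of $P_\nu$. For $P$ projective, consider the surjection
\[F_\Bi\,\St(P\boxtimes P_\la)\to\St(P\boxtimes P_\Bi),\]
whose source is projective. Its kernel is filtered by standardizations in which some letters of $\Bi$ have moved to the left.

If only letters of $J$ have moved, the last block has weight $\nu+\gamma$ for a nonzero sum $\gamma$ of simple roots of $\fl$. This is longer than $\nu$, so it is not a weight of $V_\la$, and the term vanishes. In every other term a partial sum of the level has increased.
\end{proof}

\begin{prop}\label{prop:cable}
There is an isomorphism $T'\cong\End_T(Y_\bnu)$, and an isomorphism of bimodules $\bra_r'\cong\Hom_T(Y_{s_r\bnu},\BB_rY_\bnu)$. For any other sequence $\bnu'$ of level $\Bk$, both $\Hom(Y_{\bnu'},Y_\bnu)$ and $\Hom(Y_{s_r\bnu'},\BB_rY_\bnu)$ vanish. The element $p$ kills $Y_\bnu$.
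\end{prop}

\begin{proof}
By (W2), $\BB_rY_\bnu$ is a module of level $\leq s_r\Bk$. So by Lemma \ref{lem:proj}, the dimensions of all these $\Hom$ spaces are values of the Euler form at $q=1$. They agree with the dimensions asserted. It is thus enough to construct injective maps from $T'$ and from $\bra'_r$.

Let $\Delta_\bnu=\St(P_{\nu_1}\boxtimes\cdots\boxtimes P_{\nu_\ell})$. It has only scalar endomorphisms, and it is killed by $E_j$ for $j\in J$. Let $\Bj$ be the concatenation of the blocks of $\Bw$. The maps $\iota$ embed $Y_\bnu(\Bw)$ in $F_\Bj\Delta_\bnu$. In particular, $p$ kills $Y_\bnu(\Bw)$.

{\it The algebra.} Erasing red strands sends diagrams for $T'$ to the KLR algebra of $\fl$, and respects the local relations. Under this map, a crossing of a $j$-strand with the red strand $\nu_b$ becomes $1$ in one direction and $y^{\nu_b^j}$ in the other.

The KLR algebra acts on $\bigoplus F_\Bj\Delta_\bnu$. We check that the image of each generator of $T'$ maps the corresponding submodules $Y_\bnu(\Bw)$ into one another.
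\begin{itemize}
\item For dots and black crossings, this holds because $\iota$ commutes with them.
\item For one red/black crossing, the map is $\iota$ itself.
\item For the other, we need $y^{\nu^j}$ to kill the cokernel $\St(-\boxtimes F_jP_\nu)$ of $\iota$. It does, because $\End(F_jP_\nu)=\C[y]/(y^{\nu^j})$.
\end{itemize}
The last observation also gives the relation at the far left. So $T'$ acts on $Y_\bnu$.

{\it The bimodule.} By (W2), $\BB_rY_\bnu(\Bw)$ is a submodule of $F_\Bj\BB_r\Delta_\bnu$. The space $\Hom(\Delta_{s_r\bnu},\BB_r\Delta_\bnu)$ is spanned by a map $\kappa$ of degree $-\langle\nu_r,\nu_{r+1}\rangle$. We send the red crossing to $F_\Bj(\kappa)$. Since this commutes with the KLR action, the relations of $\bra'_r$ will hold. We need only show that $F_\Bj(\kappa)$ maps $Y_{s_r\bnu}(\Bw)$ into $\BB_rY_\bnu(\Bw)$ when the $r$th block of $\Bw$ is empty.

We use induction on the length of $\Bj$. Let $j$ be the last letter of $\Bw$, lying in the block $b\neq r$, and let $\Bw^-$ be the word with this letter removed. By induction we have a map
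\[Y_{s_r\bnu}(\Bw)\subset F_jY_{s_r\bnu}(\Bw^-)\to\BB_rF_jY_\bnu(\Bw^-).\]
If $b=\ell$ there is nothing more to prove.

Otherwise, $Y_{s_r\bnu}(\Bw)$ is generated by vectors at idempotents with a fixed number $n$ of black strands in the first $b$ blocks. The quotient $F_jY_\bnu(\Bw^-)/Y_\bnu(\Bw)$ is filtered by standard modules with only $n-1$ strands in those blocks. Since $b\neq r$, its image under $\BB_r$ is killed by those idempotents, by (W2). So the map lands in $\BB_rY_\bnu(\Bw)$.

{\it Injectivity.} Let $e^0\in T'$ be the sum of the idempotents with all black strands in the last block. By (W5), our maps on $e^0T'e^0$ and $e^0\bra'_re^0$ surject onto the corresponding $\Hom$ spaces. By the dimension count they are bijective.

Pulling all black strands to the right embeds $P'_\Bw$ in $e^0T'$, with a cokernel filtered by standard modules. So this map stays injective after tensoring with $\bra'_r$. The same is true for left modules, by reflecting diagrams. Hence any nonzero element of $e(\Bw)T'e(\Bw')$ or $e(\Bw)\bra'_re(\Bw')$ can be multiplied on the two sides to give a nonzero element of $e^0T'e^0$ or $e^0\bra'_re^0$. It therefore has nonzero image.
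\end{proof}

\subsection{Localization}

\begin{defn}
The {\bf restriction functor} is
\[\pi_\bnu=\RHom(Y_\bnu,-)\colon D^b(T[\ep])\to D^b(T'[\ep]).\]
\end{defn}

This is well defined, because $Y_\bnu$ is $p$-linear and has finite projective dimension over $T$.

\begin{thm}\label{thm:loc}
The restriction functors have the following properties.
\begin{enumerate}[(a)]
\item They induce isomorphisms $\Ext_{loc}(M,N)\cong\bigoplus_\bnu\Ext_{loc}(\pi_\bnu M,\pi_\bnu N)$.
\item In the localized category, $\pi_{s_r\bnu}\BB_rM\cong\BB'_r\pi_\bnu M$.
\item Let $\bla$ be paired. If $\bnu$ is paired for $\fl$, then $\pi_\bnu M^\bla\cong M'^{\,\bnu}\{d,-d\}$ for some integer $d$. Otherwise $\pi_\bnu M^\bla=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:orth}, $\pi_\bnu$ kills $\bD(\BS)^\star$ unless $\BS$ and $\bnu$ have the same level. So by Proposition \ref{prop:blocks}, it kills every block except that of its own level.

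Let $Y_\Bk$ be the sum of the $Y_\bnu$ of level $\Bk$. Call a module {\bf $\Bk$-negligible} if it has level $\leq\Bk$ and admits no nonzero map from $Y_\Bk$. By Lemma \ref{lem:proj}, these modules form a Serre subcategory.

We claim that a $\Bk$-negligible simple module $D(\BS)$ has zero component in $\cD_\Bk$. Suppose $\BS$ has level exactly $\Bk$. If no $S_r$ were inner, each $S_r$ would be a quotient of some $F_{\Bj_r}P_{\nu_r}$, and then $D(\BS)$ would be a quotient of $Y_\Bk$. So some $S_r$ is inner.

By Theorem \ref{thm:vanish}, $\bD(\BS)$ is then torsion. By \eqref{eq:orth}, $\bD(\BS)^\star$ is $\Bk$-negligible, and hence so is $\bD(\BS)$. If instead $\BS$ has smaller level, $\bD(\BS)$ is $\Bk$-negligible and lies in another block. The claim now follows by triangularity.

Combining the claim with Lemma \ref{lem:trunc} gives:
\begin{quote}
$(*)$ If $X$ is bounded above with finite dimensional $\Bk$-negligible cohomology groups, and $N\in\cD_\Bk$, then $\Ext_{loc}(X,N)=0$.
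\end{quote}

(a) We may assume that $M$ is a proper standard module of level $\Bk$ and that $N\in\cD_\Bk$. Consider the counit
\[\bigoplus_\bnu\pi_\bnu M\Lot Y_\bnu\to M,\]
where $\bnu$ runs over the sequences of level $\Bk$. The cohomology of both sides has level $\leq\Bk$. On such modules $\Hom(Y_\Bk,-)$ is exact, and it turns the counit into an isomorphism by Proposition \ref{prop:cable}. So the cone has $\Bk$-negligible cohomology. Now apply $(*)$ and adjunction.

(b) Let $\bnu$ have level $\Bk$. By Proposition \ref{prop:blocks}, we may assume that $M\in\cD_\Bk$, so that $N=\BB_rM$ lies in $\cD_{s_r\Bk}$. Proposition \ref{prop:cable} gives a map of complexes of bimodules
\[\bra'_r\Lot_{T'}Y_{s_r\bnu}\to Y_\bnu\otimes_T\bra_r,\]
on both sides of which $p$ acts by zero. It is the counit from (a) for the module $\BB_rY_\bnu$. So its cone $X$ has $s_r\Bk$-negligible cohomology as a complex of right $T$-modules. Applying $\RHom(-,N)$ gives a triangle
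\[\RHom(X,N)\to\pi_\bnu M\to\BB_r'^{-1}\pi_{s_r\bnu}N.\]
For any simple $T'$-module $S'$, the complex $S'\Lot X$ satisfies the hypothesis of $(*)$. Hence $\Ext_{loc}(S',\RHom(X,N))=0$. The bounded object $\RHom(X,N)$ is therefore torsion.

(c) Put $Z=\pi_\bnu M^\bla$, so that $Ze(\Bw)=\RHom(Y_\bnu(\Bw),M^\bla)$. Since $Y_\bnu(\Bw j)=F_jY_\bnu(\Bw)$ and $E_jM^\bla=0$, the complex $Z$ is killed by $E_j$ for all $j\in J$.

The module $M^\bla$ is self-dual by Lemma \ref{lem:line}. So by \eqref{eq:orth}, a standard module has no $\Ext$ to it unless its weight sequence has the form $(\mu_1,-\mu_1,\mu_2,-\mu_2,\dots)$. The standard filtration of $Y_\bnu(\Bw)$ then shows that $Ze(\Bw)=0$ unless the weight sequence of $\Bw$ is capped for $\fl$.

Now apply Lemma \ref{lem:line} to $\fl$. If $\bnu$ is not paired, then $Z=0$. If it is paired, every composition factor of the cohomology of $Z$ is a shift of $M'^{\,\bnu}$.

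To count these factors, choose $\Bw$ with its even blocks empty, and with each odd block $\Bj_{2r-1}$ taking $\nu_{2r-1}$ to its $\fl$-lowest weight $-\nu_{2r}$. Only the top layer of $Y_\bnu(\Bw)$ has a weight sequence of the required form. So $Ze(\Bw)$ is the tensor product of the complexes
\[\RHom\big(\St(F_{\Bj_{2r-1}}P_{\nu_{2r-1}}\boxtimes P_{\nu_{2r}}),\,C_{\la_{2r-1}}\big).\]
The module $F_{\Bj_{2r-1}}P_{\nu_{2r-1}}$ is a sum of shifts of $P_{-\nu_{2r}}$, with the same graded multiplicity as for $\fl$. By Lemma \ref{lem:dual}, $Ze(\Bw)\cong M'^{\,\bnu}e(\Bw)\{d,-d\}$ for some $d$. So there is exactly one composition factor, and (K1) completes the proof.
\end{proof}

\section{Knot invariants}\label{sec:knots}

\subsection{Equivariant homology}

\begin{defn}
For a plat presentation of $L$ as in \eqref{eq:plat}, let
\[\cK_\xi(L,\la)=\Ext_{T[\ep]}(\BB_\beta M^\bla,M^{\beta\bla}),\]
with the same normalizing shift.
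\end{defn}

\begin{prop}\label{prop:inv}
Up to isomorphism, the bigraded $\C[u]$-module $\cK_\xi(L,\la)$ depends only on the labeled framed link.
\end{prop}

\begin{proof}
An object of the derived category of $T[\ep]$ whose underlying complex is a shift of $\BB_\beta M^\bla$ is determined by that complex. To see this, apply $\BB_\beta^{-1}$ and use (K1). By (W3), each framed trivial tangle with no lower endpoints therefore has a well-defined object in $D^b(T[\ep])$.

A bridge position of $L$ gives two such objects $X$ and $X'$. An isotopy of the bridge position applies the same braid to both, so it does not change $\Ext_{T[\ep]}(X,X')$.

Any two bridge positions become isotopic after stabilization \cite{Bir}. A stabilization replaces $(X,X')$ by $(\mathbb K_rX,\mathbb K_{r+1}X')$ for some $r$. By adjunction, the new $\Ext$ group is $\Ext_{T[\ep]}(X'',X')$, where $X''$ is obtained from $X$ by a cup followed by an adjacent cap. By (W3) the underlying complex of $X''$ is a shift of that of $X$. So $X''$ is that same shift of $X$, and the shift is absorbed by the normalization.
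\end{proof}

\subsection{The branching rule}

\begin{proof}[Proof of Theorem \ref{A}]
Invariance is Proposition \ref{prop:inv}, and (i) is (K2). By parts (a) and (b) of Theorem \ref{thm:loc}, up to the normalizing shift,
\[\cK_\xi(L,\la)[u^{-1}]\cong\bigoplus_\bnu\Ext_{loc}\big(\BB'_\beta\pi_\bnu M^\bla,\ \pi_{\beta\bnu}M^{\beta\bla}\big).\]
By part (c), a term vanishes unless both $\bnu$ and $\beta\bnu$ are paired. Such sequences are exactly the labelings $\nu$ of the components of $L$ that appear in (ii).

For such a sequence, both arguments are complexes of $T'$-modules on which $\ep$ acts by zero. Since $d\ep=0$ in $T'[\ep]$, their $\Ext$ over $T'[\ep]$ is their $\Ext$ over $T'$ tensored with $\C[u]$. Applying \eqref{eq:plat} to $\fl$ gives (ii).

The module $\cK_\xi(L,\la)$ is bounded below in $h$ and finite dimensional in each homological degree. So it is a direct sum of cyclic $\C[u]$-modules \cite{Webb}. In the exact couple (i), a free summand contributes one class to $\cK_\fg(L,\la)$, and this class survives. A summand $\C[u]/(u^n)$ contributes two classes, whose homological degrees have opposite parity. They are cancelled by the $n$th differential, which has $t$-degree $1$. By (ii), the surviving classes form $\bigoplus_\nu\cK_\fl(L,\nu)$ as a $t$-graded space.
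\end{proof}

When $\fl$ is the Cartan subalgebra, $T'=\C$ and each crossing is a grading shift. This gives Lee's theorem in all simply-laced types.

\begin{cor}\label{cor:lee}
If $\xi$ is regular, the spectral sequence converges to a space of dimension $\prod_a|W\la_a|$. The generator indexed by $\nu$ has degree
\[t=\sum_{a,b}\operatorname{lk}(L_a,L_b)\langle\nu_a,\nu_b\rangle,\]
where $\operatorname{lk}(L_a,L_a)$ is the framing of $L_a$.
\end{cor}

\subsection{Unfolding}\label{sec:unfold}

Now let $\fg$ be non-simply-laced.

\begin{proof}[Proof of Theorem \ref{B}]
Apply Lemma \ref{lem:unfurl} with $\hat I$ connected. Label the strands of a plat presentation by the weights $\hat\la_a$ and $\hat\la_a^*$, according to their orientation.

By Lemma \ref{lem:line}, the row of cups $M^{\hat\bla}$ is a simple module over the generic fiber. Choose a $T_z$-lattice $M_z$ in it. We claim that its reduction at $z=0$ is $M^\bla$, as an ungraded module.

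For a word $\Bi$, the dimension of $C_\la e(\Bi|\emptyset)$ is the coefficient of the normalized lowest weight vector in $f_\Bi v_\la$. This coefficient is the same whether it is computed in $V_\la$ or in $V_{\hat\la}\supset V_\la$. So $C_\la$ and $C_{\hat\la}$ have the same dimension on every $e(\Bw)$. By \eqref{eq:orth} and \eqref{eq:ses}, the same holds for $M^\bla$ and $M^{\hat\bla}$. These dimensions determine the composition factors, and $M^\bla$ is simple by Lemma \ref{lem:line}. This proves the claim.

Choose a lattice $M'_z$ for the row of caps in the same way. The bimodule $\bra_z$ is free over $\C[z]$. By the graded Nakayama lemma, it has finite projective dimension over $T_z$ on each side. So derived tensor product and $\RHom$ with it commute with passing to either fiber.

Applying these functors along $\beta$, we obtain
\[\RHom_{T_z}(\BB_\beta M_z,M'_z),\]
a bounded below complex of free $\C[z]$-modules of finite rank. Its fiber at $0$ computes $\cK_\fg(L,\la)$, and its generic fiber computes $\cK_{\hat\fg}(L,\hat\la)$. The normalizing shifts in $h$ agree, since $n_\la=n_{\hat\la}$.

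After localizing at $z=0$, this complex is a direct sum of one-term and two-term complexes of rank one modules. The $z$-adic filtration gives the spectral sequence.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\cK_\fg(L,\la)$ is finite dimensional. Its ungraded Euler characteristic is then $\pm\prod_a\dim V_{\la_a}$. The differentials of both spectral sequences have odd homological degree, so they preserve this number.

If $\fg$ is simply-laced, Corollary \ref{cor:lee} gives
\[\prod_a\dim V_{\la_a}\leq\prod_a|W\la_a|.\]
Hence every weight of every $V_{\la_a}$ is extremal, and all labels are minuscule.

Otherwise, choose lifts $\hat\la_a$. By Theorem \ref{B}, $\cK_{\hat\fg}(L,\hat\la)$ is finite dimensional, so each $\hat\la_a$ is minuscule. Comparing Euler characteristics gives
\[\prod_a\dim V_{\hat\la_a}=\prod_a\dim V_{\la_a}.\]
Thus each $V_{\hat\la_a}$ remains irreducible over $\fg$.

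The only nontrivial minuscule representations with this property are the vector representation of $\mathfrak{sl}_{2n}$ and its dual, restricted to $\mathfrak{sp}_{2n}$, and the half-spin representations of $\mathfrak{so}_{2n+2}$, restricted to $\mathfrak{so}_{2n+1}$. These restrictions are minuscule.

The converse is \cite[Proposition 3.3]{Web10}.
\end{proof}

\section{Comparison to other knot homologies}\label{sec:comp}

In type $A$ with fundamental labels, Webster's invariant is colored Khovanov--Rozansky homology \cite{MW}. There Theorem \ref{A} gives a spectral sequence of the same shape as those of \cite{Lee,Gor,RW}. We have not compared the differentials.

For $\mathfrak{sl}_2$ and any label $n\geq2$, the homology of every knot is infinite dimensional, and yet only two classes survive. For the unknot, Gorsky, Oblomkov and Rasmussen \cite{GOR} found this behavior in their conjectural model of the stable homology of torus knots.

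The table lists some cases of Theorem \ref{A} for a knot $K$. The homology of $K$ with the label in the second column admits a spectral sequence to the sum of its homologies with the labels in the last column.

\begin{center}
\begin{tabular}{ll|ll}
$\fg$ & label & $[\fl,\fl]$ & surviving labels\\ \hline
$\mathfrak{so}_{2n}$ & vector & $\mathfrak{sl}_n$ & vector and its dual\\
$\mathfrak{so}_{2n}$ & vector & $\mathfrak{so}_{2n-2}$ & $1$, vector, $1$\\
$\mathfrak{so}_{2n}$ & half-spin & $\mathfrak{sl}_n$ & $\Lambda^k$ for all $k$ of one parity\\
$E_6$ & $27$ & $\mathfrak{so}_{10}$ & $1$, $16$, $10$\\
$E_7$ & $56$ & $E_6$ & $1$, $27$, $\overline{27}$, $1$\\
$E_8$ & $248$ & $E_7$ & $1$, $56$, $133$, $56$, $1$
\end{tabular}
\end{center}

The first row is an unreduced, fixed-rank form of the relation between Kauffman and HOMFLY-PT homology predicted in \cite{GW}. In the last row the dimensions add up to $247$, because the trivial summand of weight zero is not extremal.

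Similarly, Theorem \ref{B} gives a spectral sequence from the homology for the vector representation of $\mathfrak{sp}_{2n}$ to $\mathfrak{sl}_{2n}$ Khovanov--Rozansky homology. It also gives one from the $7$-dimensional representation of $G_2$ to the vector representation of $\mathfrak{so}_8$.

We leave two natural problems open. First, Theorem \ref{B} relates a non-simply-laced algebra to the Levi subalgebras of its unfolding, and not to its own. Our proofs of Proposition \ref{prop:blocks} and Theorem \ref{thm:vanish} use translation of the dots and (W4), neither of which is available in those types. Second, we have not studied cobordisms. For regular $\xi$, the degrees of the free summands of $\cK_\xi(K,\la)$ are numerical knot invariants, analogous to Rasmussen's.

\begin{ques}
Do these degrees bound the slice genus for every label? If so, do the exceptional types or the non-minuscule labels give bounds that are not visible in type $A$?
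\end{ques}

\end{document}
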